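# Descent along ground field extensions in Berkovich geometry

Claude

*Autonomous unpublished manuscript*

This article studies descent of Berkovich spaces along an arbitrary extension $L/k$ of complete non-archimedean fields. Morphisms of separated spaces always descend, and descent data on separated morphisms without boundary are always effective. On good separated spaces effectivity can fail, already for a closed disc and for $k=\mathbf Q_p$. We determine exactly the extensions for which it holds: the only obstruction is a point of type 4 of the affine line.

## 1. Introduction

### 1.1. Motivation

Daylies proved that flat, properly surjective morphisms of $k$-analytic spaces are descent morphisms. He also proved that descent along a flat surjection of affinoid spaces is effective for almost affinoid morphisms [Day, Théorèmes 2 and 3]. Among extensions of the ground field, these theorems reach only those that are $k$-affinoid, such as finite extensions and the fields $k_r$. He leaves aside the general morphism $\mathcal M(L)\to\mathcal M(k)$, to which his method does not apply [Day, §1.2].

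The closest work on this question is that of Conrad and Temkin. They proved effective descent for separated spaces along finite Galois extensions [CT1]. They also showed that twenty properties of morphisms, as well as goodness, descend along every $L/k$ [CT2]. The latter results concern objects that are already defined over $k$, whereas our problem is to construct such objects.

### 1.2. Methods

The algebra $L\hat\otimes_kL$ is in general not affinoid, and $L$ has no homomorphism to a finite extension of $k$. We deal with this in three steps.

- We define the points of an analytic space with values in any Banach algebra, by viewing that algebra as a filtered colimit of affinoid algebras. This is the Arens–Calderón device of the functional calculus (see [Ber1, Ch. 7]). Its compatibility with scalar extension rests on a variant of Cartan's lemma and an analogue of Siu's theorem on Stein neighbourhoods [Siu].
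- Given a descent datum, we take a generic conjugate of an affinoid domain, spread it out over a space of parameters, and specialize. The boundary is controlled by Temkin's reduction of good germs [Tem1]. This yields affinoid neighbourhoods that are stable under the datum.
- For an affinoid algebra, we show that the only obstacle to descent is a failure of Gram–Schmidt orthogonalization. Such a failure produces a point of type 4.

### 1.3. Main results and overview

Descent data are defined in §3.1. They are the usual ones when $L$ is $k$-affinoid, and also when the space to be descended is affinoid. The extension $L/k$ is arbitrary throughout. Trivial valuations and non-strict spaces are allowed.

**Theorem 1.** *The functor $X\mapsto X_L$, from separated $k$-analytic spaces to separated $L$-analytic spaces with descent data, is fully faithful.*

This follows quickly from [CT2] once the definitions are in place. The main results are the next two.

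**Theorem 2.** *Let $S$ be a separated $k$-analytic space. Scalar extension is an equivalence from the category of separated $S$-spaces without boundary to the category of separated $S_L$-spaces without boundary equipped with a descent datum compatible with that of $S_L$. In particular, descent is effective for proper morphisms.*

**Theorem 3.** *The following conditions are equivalent.*

1. *Every descent datum on a good separated $L$-analytic space is effective.*
2. *Every descent datum on an $L$-affinoid space is effective.*
3. *Every Banach $k$-algebra $A$ such that $A\hat\otimes_kL$ is $L$-affinoid is $k$-affinoid.*
4. *There is no point $y\in\mathbf A^1_k$ of type 4 such that $\mathcal H(y)\hat\otimes_kL$ is $L$-affinoid.*

It is well known that the fibre over a point of type 4 can be a disc. Theorem 3 says that this phenomenon accounts for every failure, in every dimension. Section 6 makes condition 4 explicit. For instance, it holds for all extensions of $\mathbf C((t))$, and it fails for some extensions of $\mathbf Q_p$.

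Although condition 3 can fail, its analogue for spaces always holds. The next theorem generalizes [RTW, Prop. A.1].

**Theorem 4.** *If $X$ is a $k$-analytic space and $X_L$ is affinoid, then $X$ is affinoid.*

One case remains open. We do not know whether condition 4 implies effectivity for all separated spaces that are not good. This case includes some almost affinoid morphisms.

Theorem 4 is proved in Section 2 and Theorem 1 in Section 3. Section 4 constructs stable affinoid neighbourhoods, and Section 5 deduces Theorems 2 and 3.

### 1.4. Notation and technical reminders

**1.4.1. General setting.** Valued fields are complete unless they are written as algebraic or separable closures. We write $K$ for the completion of $k^a$, and $\tilde E$ for the residue field of $E$. Banach algebras are commutative and ultrametric, homomorphisms are bounded, and $\rho$ is the spectral seminorm. We write $\mathbf A^n$ for the analytic affine space and $\mathbf D$ for closed polydiscs. "Interior" means topological interior.

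Two extensions of a field embed into a common one; we call this *amalgamation*. Consequently a fibre product maps onto the fibre product of the underlying sets.

A point of $\mathbf A^1_k$ is *of type 4* if the points of $\mathbf A^1_K$ above it are defined by nested closed discs with no common $K$-point.

**1.4.2. Tensor products.** Fix $0<t<1$. Finitely many elements of spaces $L\hat\otimes_kM$, with $M$ a Banach space, can be expanded as $\sum\lambda_n\otimes m_n$ along a single countable $t$-orthogonal family $(\lambda_n)$ of $L$ containing $1$. For such a family and every $M$,
$$\Big\|\sum\lambda_n\otimes m_n\Big\|\ge t\,\sup_n|\lambda_n|\,\|m_n\|.$$
In particular the coefficients are unique. The functor $L\hat\otimes_k-$ preserves kernels and isometric embeddings, and it reflects admissible epimorphisms. See [Gru] and [Poi, Lemme 3.1].

If $k$ is algebraically closed, the tensor norm on $E\hat\otimes_kL$ is multiplicative for every extension $E/k$. The resulting section $\sigma_L:X\to X_L$ is continuous [Poi, Cor. 3.7 and 3.14].

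**1.4.3. Boundary.** We use the following facts from [Ber1, §2.5] and [Ber2, §1.5].

- A composite of morphisms of good spaces has no boundary at a point if and only if both factors have none at the corresponding points.
- The inclusion of an analytic domain has no boundary exactly along its interior.
- A morphism of affinoid spaces is finite if and only if it has no boundary.
- If a morphism $W\to V$ of affinoid spaces has no boundary along a compact set $C$, there is a closed immersion $W\to V\times\mathbf D(s)$ over $V$ taking $C$ into the open polydisc [Ber1, 2.5.9].

Let $B\to B'$ be a homomorphism of affinoid algebras. Call $g\in B'$ *$r$-integral* if
$$\rho(g^d+a_1g^{d-1}+\dots+a_d)<r^d$$
for some $a_l\in B$ with $\rho(a_l)\le r^l$. This forces $\rho(g)\le r$. By [Tem2, Prop. 3.1], if $B'$ is finite over $B$ then every $g$ with $\rho(g)\le r$ is $r$-integral. Conversely, $B'$ is finite if, for some admissible epimorphism $B\{r^{-1}T\}\to B'$, the image of each $T_\nu$ is $r_\nu$-integral.

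**1.4.4. Cuts.** To *cut* an affinoid space is to write it as $\{|g|\le r\}\cup\{|g|\ge r\}$ with $r>0$. By the Gerritzen–Grauert theorem [Tem3] and Tate's reduction [BGR, 8.2.2], every finite affinoid covering is refined by one obtained through successive cuts. Its pieces are rational domains.

**1.4.5. Known descent results.** A morphism of $k$-analytic spaces is separated, proper, without boundary, or an isomorphism if and only if it becomes so over $L$ [CT2, Thm. 1.2].

Let $A$ be a Banach $k$-algebra with $A_L$ affinoid. Then $A$ is affinoid if $L=k_r$ with $r$ free, or if $L/k$ is finite [Day, Prop. 3.6 and 3.14]. The same holds for $L=K$. Indeed, after a small perturbation, affinoid generators of $A_K$ lie in $A_{k'}$ for a finite extension $k'$, and they generate $A_{k'}$ by 1.4.2.

## 2. Spreading out affinoid domains

### 2.1. A gluing lemma

A *box* is an affinoid domain $Q\subset\mathbf A^n$ given by $r_\nu^-\le|T_\nu|\le r_\nu^+$, where $r_\nu^-=0$ is allowed. Cut $Q$ along one coordinate, say into
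$$Q_1=\{|T_1|\le r\},\qquad Q_2=\{|T_1|\ge r\},$$
and put $Q_0=Q_1\cap Q_2$. Let $\mu_\nu$ be the least non-zero bound on $|T_\nu|$ occurring in the definitions of $Q_1$ and $Q_2$. A tuple of functions $c=(c_\nu)$ is *small* if $|c_\nu|<\mu_\nu$ everywhere.

Let $Y=\mathcal M(B)$ be affinoid and let $c$ be small on $Y\times Q_m$. Choose an equivalent norm on $B$ that is close to $\rho$ on finitely many coefficients of $c$. The Gauss norms then satisfy $\|c_\nu\|\le\kappa\mu_\nu$ for some $\kappa<1$. The substitution $\gamma:T\mapsto T+c$ satisfies
$$\|\gamma^*f-f\|\le\kappa\|f\|,$$
so it is an automorphism. These *small automorphisms* form a group and preserve $Y\times Q_0$.

**2.1. Lemma.** *Let $Z$ be a Hausdorff space over $Y$ which is the union of affinoid domains $Z_1$ and $Z_2$. For $m=1,2$, let $t^{(m)}:Z_m\to Y\times Q_m$ be a closed immersion under which the preimage of $Y\times Q_0$ is $Z_1\cap Z_2$. If $t^{(2)}=\gamma\circ t^{(1)}$ on $Z_1\cap Z_2$ for a small automorphism $\gamma$, then $Z$ is affinoid.*

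*Proof.* Write $\gamma=T+c$ and choose the norm as above. Split $e\in\mathcal O(Y\times Q_0)$ as $e^++e^-$, where $e^+$ collects the non-negative powers of $T_1$. Then $e^+$ extends to $Y\times Q_1$ and $e^-$ to $Y\times Q_2$, with norms at most $\|e\|$.

The operator $e\mapsto e^++\gamma^*e^-$ is within $\kappa$ of the identity, so it is an isometric bijection. Hence $c=e^++\gamma^*e^-$ for a tuple $e$ with $\|e_\nu\|=\|c_\nu\|$.

The small automorphisms $\gamma_1=T+e^+$ and $\gamma_2=T-e^-$ satisfy $\gamma_2\gamma=\gamma_1$. So the maps $\gamma_m\circ t^{(m)}$ glue to a morphism $Z\to Y\times Q$. It is a closed immersion over each half, hence a closed immersion. ∎

### 2.2. Approximating systems

Let $Y_\infty$ be an affinoid space over an extension of $k$. An *approximating system* is a cofiltered system of $k$-affinoid spaces $Y_\alpha$, with compatible morphisms $Y_\infty\to Y_\alpha$, satisfying two conditions.

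- The functions coming from the $Y_\alpha$ are dense in $\mathcal O(Y_\infty)$.
- An open subset of $Y_\alpha$ containing the image of $Y_\infty$ contains the image of some later $Y_{\alpha'}$.

For $Z$ over $Y=Y_\alpha$, write $Z_\infty$ for its base change to $Y_\infty$. "Eventually" means after base change to some later member of the system. We have:

- **(a)** If $Z$ is compact, an open subset containing the image of $Z_\infty$ is eventually all of $Z$.
- **(b)** If $Z$ is affinoid, any element of $\mathcal O(Z_\infty)$ is approximated arbitrarily well by functions that eventually exist on $Z$.
- **(c)** A finite morphism of affinoid $Y$-spaces which is a closed immersion over $Y_\infty$ is eventually a closed immersion.

For (a), note that the complement has compact image in $Y$, disjoint from the image of $Y_\infty$. For (c), apply (a) to the support of the cokernel.

**2.2. Lemma.** *Let $Z=Z_1\cup Z_2$ and $t^{(m)}$ be as in the first two sentences of Lemma 2.1, except that the $t^{(m)}$ are only assumed finite. Suppose there is a closed immersion $t:Z_\infty\to Y_\infty\times Q$ such that*

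- *$t^{-1}(Y_\infty\times Q_m)=Z_{m,\infty}$;*
- *$t^{(m)}_\infty=\delta_m\circ t$ for small automorphisms $\delta_m$.*

*Then $Z$ is eventually affinoid.*

*Proof.* By (c) we may assume that the $t^{(m)}$ are closed immersions. On $Z_1\cap Z_2$ write $t^{(2)}-t^{(1)}=c\circ t^{(1)}$. The tuple $c$ on $Y\times Q_0$ is determined modulo the finitely generated ideal $J$ of $Z_1\cap Z_2$.

Over $Y_\infty$ it is congruent modulo $J$ to the small tuple $\delta_2\delta_1^{-1}-T$. By (b) we can eventually modify $c$ modulo $J$ so that it is small over $Y_\infty$. By (a) it is then eventually small, and Lemma 2.1 applies. ∎

The condition $t^{(m)}_\infty=\delta_m\circ t$ holds whenever $t^{(m)}_\infty$ is close enough to $t$ in $\mathcal O(Z_{m,\infty})^n$, because an admissible epimorphism is open.

### 2.3. Two applications

**2.3. Proposition.** *Let $N\to Y$ be a separated morphism with $Y$ affinoid, and let $s$ be a section. Then some affinoid domain of $N$ contains $s(Y)$.*

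*Proof.* This is true over each member of some finite affinoid covering of $Y$. By 1.4.4 and induction, we may assume that $Y$ is cut into $Y_1,Y_2$, and that there are affinoid domains $N_m\subset N|_{Y_m}$ containing $s(Y_m)$. Put $Y_0=Y_1\cap Y_2$.

Let $\mathcal I$ be the ideal of the section. Choose global generators $h_1,\dots,h_p$ of the coherent sheaf $\mathcal I/\mathcal I^2$ on $Y$, and lift them to tuples $h^{(m)}$ in $\mathcal I(N_m)$. After replacing $N_m$ by a Weierstrass neighbourhood of $s(Y_m)$, the tuple $h^{(m)}$ generates $\mathcal I$. The domains $Z_m(\varepsilon)=\{|h^{(m)}|\le\varepsilon\}$ then form a basis of neighbourhoods of $s(Y_m)$ in $N_m$.

By 1.4.3, $N_m\to Y_m$ has no boundary along the section. So $Z_m(\varepsilon)\to Y_m\times\mathbf D^p(\varepsilon)$ is finite for small $\varepsilon$. It is an isomorphism over the zero section, so by Nakayama's lemma it is a closed immersion for small $\varepsilon$.

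Likewise $N_1\cap N_2\to Y_0$ has no boundary along the section. Therefore $N_1\cap N_2$ is a neighbourhood of $s(Y_0)$ in both spaces $N_m|_{Y_0}$.

Embed $Y$ in a polydisc $P$ so that the cut comes from a cut of a coordinate of $P$. For small $\varepsilon_0$, the tuple $h^{(2)}-h^{(1)}$ on $Z_1(\varepsilon_0)|_{Y_0}$ lies in $\mathcal I^2$. It is therefore the pullback of a tuple $c$ on $P_0\times\mathbf D^p(\varepsilon_0)$ that vanishes to order two along $P_0\times\{0\}$. Thus $|c|=O(\varepsilon^2)$ on $P_0\times\mathbf D^p(\varepsilon)$.

Together with the symmetric estimate, this shows that $Z_1(\varepsilon)$ and $Z_2(\varepsilon)$ agree over $Y_0$ for small $\varepsilon$. Lemma 2.1, for the box $P\times\mathbf D^p(\varepsilon)$ over a point, shows that their union is affinoid. ∎

Now let $Y_\infty$ be $L$-affinoid, and consider *all* morphisms from $Y_\infty$ to $k$-affinoid spaces. They form an approximating system, because $Y_\infty$ is topologically their inverse limit. In this system, a function bounded by $r$ on $Y_\infty$ comes from a function bounded by $r$ on some $Y_\alpha$. This gives one more property.

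- **(d)** Let $Z$ be affinoid over $Y$. A tuple $u$ of functions on $Z$ that defines a finite morphism $Z_\infty\to Y_\infty\times Q$ eventually defines a finite morphism $Z\to Y\times Q$.

To prove it, let $v:Z\to Y\times Q'$ be a morphism to a box with $v_\infty$ finite. Let $g\in\mathcal O(Z)$ satisfy $|g|\le r$ on $Z_\infty$. Then $g$ is $r$-integral over $Y_\infty\times Q'$. Truncate the $a_l$ of 1.4.3 to Laurent polynomials, and lift their coefficients to some $Y_\alpha$ with the required bounds. By (a), $g$ is eventually $r$-integral over $Y\times Q'$.

Take first for $v$ a closed immersion into a relative polydisc. Apply this to the $u_\nu$, and also to $u_\nu^{-1}$ when $r_\nu^->0$; these inverses eventually exist by (a). Thus $u$ eventually maps $Z$ into $Q$. Then take $v=u$ and let $g$ run through affinoid generators of $\mathcal O(Z)$. This proves (d).

**2.4. Proposition.** *Let $X$ be a separated $k$-analytic space and $W\subset X\times_kY_\infty$ an affinoid domain. Then $W=Z_\infty$ for an affinoid domain $Z$ of some $X\times Y_\alpha$.*

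*Proof.* Suppose first that $W$ is a rational domain in $U\times Y_\infty$, with $U\subset X$ affinoid. Approximate its defining functions by (b). By (a) they eventually have no common zero, and we are done.

By 1.4.4 and induction, it remains to treat a cut $W=W_1\cup W_2$ with $W_m=Z_{m,\infty}$ and $Z_m$ affinoid. Choose a closed immersion $t:W\to Y_\infty\times Q$, with $Q$ a polydisc, such that the cut comes from a cut of $Q$. Approximate $t|_{W_m}$ closely by tuples $t^{(m)}$ on $Z_m$.

The intersection $Z_0=Z_1\cap Z_2$ is affinoid, since $X$ is separated. By (d), the $t^{(m)}$ eventually define finite morphisms $Z_m\to Y\times Q_m$ and $Z_0\to Y\times Q_0$.

The inclusion of the domain $Z_0$ into $(t^{(m)})^{-1}(Y\times Q_0)$ is then finite, hence open. It is an equality over $Y_\infty$, so it is eventually an equality by (a). Lemma 2.2 applies to $Z_1\cup Z_2$. ∎

*Proof of Theorem 4.* The space $X$ is compact, and it is separated by 1.4.5. Take $Y_\infty=\mathcal M(L)$ and $W=X_L$ in Proposition 2.4.

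For $U$ in a finite affinoid covering of $X$, property (d) shows that $Z\cap(U\times Y)\to U\times Y$ is eventually finite, hence open. By (a) it is eventually an equality. So $X\times Y$ is affinoid for some non-empty affinoid $Y$.

This $Y$ has a point with values in a finite extension $k'$ of some $k_r$, so $X_{k'}$ is affinoid. By 1.4.5 the algebra $A=\mathcal O(X)$ is affinoid, and $X\to\mathcal M(A)$ is an isomorphism. ∎

## 3. Descent data and full faithfulness

### 3.1. Points with values in a Banach algebra

For a separated $k$-analytic space $X$ and a Banach $k$-algebra $R$, put
$$X(R)=\varinjlim_{B\to R}\operatorname{Hom}_k(\mathcal M(B),X),$$
where $B$ runs through $k$-affinoid algebras. The colimit is filtered, so $X\mapsto X(R)$ commutes with fibre products. We have $\mathbf A^1(R)=R$, and $X(R)=\operatorname{Hom}(\mathcal O(X),R)$ when $X$ is affinoid.

A point of $X(R)$ induces a continuous map $\mathcal M(R)\to X$. Since $\mathcal M(R)=\varprojlim\mathcal M(B)$, the point lies in $\Omega(R)$, for $\Omega$ open, if and only if this map lands in $\Omega$.

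Two points represented on $B$ are equal if and only if the ideal of their equalizer in $B$ maps to zero in $R$. Hence $X(R)\to X(R')$ is injective whenever $R\to R'$ is.

**3.1. Proposition.** *For a Banach $L$-algebra $R$, the natural map $X(R)\to X_L(R)$ is bijective. Here the right side is computed with $L$-affinoid algebras.*

*Proof.* Injectivity follows from the description of equality just given.

For surjectivity, let $Y_\infty\to X$ be a morphism with $Y_\infty$ an $L$-affinoid space. By Proposition 2.3 its graph lies in an affinoid domain of $X\times_kY_\infty$. By Proposition 2.4 this domain is $Z_\infty$ for a $k$-affinoid domain $Z\subset X\times Y_\alpha$. So the morphism factors through $Z\to X$. ∎

Let $X'$ be a separated $L$-analytic space. A bounded $k$-homomorphism $i:L\to R$ makes $R$ a Banach $L$-algebra, up to equivalence of norms. Write $X'(R,i)$ for the corresponding set of points.

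**3.2. Definition.** A *descent datum* on $X'$ is a family of bijections
$$\varphi_{ij}:X'(R,j)\to X'(R,i),$$
natural in the Banach $k$-algebra $R$ and satisfying $\varphi_{ij}\varphi_{jl}=\varphi_{il}$. A morphism commuting with these bijections is *equivariant*. An equivariant morphism to $\mathbf A^1_L$ is an *invariant function*.

By Proposition 3.1, $X_L$ has a canonical descent datum. A datum is *effective* if it is isomorphic to one of these. For $X'=\mathcal M(A')$, Yoneda's lemma identifies a datum with the usual isomorphism $A'\hat\otimes_kL\simeq L\hat\otimes_kA'$ satisfying the cocycle condition.

Proposition 3.1 has two further consequences. A datum induces one on $X'_{L_1}$, relative to $L_1/k$, for every extension $L_1/L$. For two embeddings $i,j$ of $L$ in a field $F$, it gives an isomorphism of $F$-analytic spaces $\varphi_{ij}:X'_j\to X'_i$.

Let $B$ be a Banach $L$-algebra and $\zeta\in X'(B)$. Its *conjugate* $\zeta^*\in X'(L\hat\otimes_kB)$ is obtained by transporting $\zeta$ from the $L$-structure given by $B$ to the one given by the first factor.

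Every $\varphi_{ij}\zeta$ is an image of such a conjugate, with $B$ affinoid. If $(\mathcal M(B_a))$ is a finite affinoid covering of $\mathcal M(B)$, then $L\hat\otimes_kB\to\prod_a L\hat\otimes_kB_a$ is injective. Thus equivariance can be checked on a $G$-covering of the source by domains carrying induced data.

### 3.2. Orbits and invariant functions

Call two points of $X'$ *equivalent* if they are the centres of field-valued points $\zeta$ and $\varphi_{ij}\zeta$. By amalgamation this is an equivalence relation. We call its classes *orbits*.

The orbit of $x$ is the image of $\mathcal M(L\hat\otimes_k\mathcal H(x))$ under the conjugate of the tautological point. The orbits of $X_L$ are the fibres of $X_L\to X$. Equivariant morphisms map orbits onto orbits. The orbits of $X'_{L_1}$ are the preimages of those of $X'$.

The saturation of a compact subset of an affinoid domain $\mathcal M(B)$ is the image of a closed subset of $\mathcal M(L\hat\otimes_kB)$. So compact sets have compact saturations. Since $X'$ is locally compact and Hausdorff, closed sets have closed saturations. Therefore every orbit has a basis of saturated open neighbourhoods. Such open sets carry induced data.

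**3.3. Lemma.** *Let $\Omega_1\subset C\subset\Omega$, with $\Omega_1$ and $\Omega$ saturated open sets and $C$ a compact analytic domain. Every $f\in\mathcal O(\Omega)$ is, on $C$, a convergent sum $\sum\lambda_nf_n$, where $\lambda_n\in L$ and $f_n\in\mathcal O(C)$ is invariant on $\Omega_1$.*

*If $X'=\mathcal M(A')$ and $A$ is the Banach $k$-algebra of invariant functions, then $L\hat\otimes_kA\to A'$ is an isomorphism.*

*Proof.* Let $\zeta$ run through the inclusions of the members of a finite affinoid covering of $C$. Expand the elements $f(\zeta^*)$ along one family $(\lambda_n)$. By uniqueness, the coefficients glue to functions $f_n$ on $C$.

The formula $f(\zeta^*)=\sum\lambda_n\otimes f_n(\zeta)$ then holds for every affinoid-valued point of $C$, as one checks on a covering. By naturality,
$$f(\varphi_{ij}\zeta)=\sum i(\lambda_n)f_n(\zeta)\qquad\text{for all }\zeta\in C(R,j).$$
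Taking $i=j$ gives $f=\sum\lambda_nf_n$.

If $\zeta\in\Omega_1(R,j)$, the cocycle condition gives $\zeta^*=(\varphi_{ij}\zeta)^*$ in $X'(L\hat\otimes_kR)$. Comparing coefficients gives $f_n(\zeta)=f_n(\varphi_{ij}\zeta)$.

In the affinoid case, the bounded homomorphism $A'\to L\hat\otimes_kA'$ given by $\mathrm{id}^*$ takes values in $L\hat\otimes_kA$, by what precedes. It is inverse to multiplication. ∎

### 3.3. Full faithfulness

**3.4. Lemma.** *Let $\Gamma'\subset X_L$ be a closed analytic subspace such that $\Gamma'(R,i)\subset X(R)$ is independent of $i$. Then $\Gamma'=\Gamma_L$ for a unique closed subspace $\Gamma\subset X$.*

*Proof.* Uniqueness follows from 1.4.2, so we may assume $X=\mathcal M(A)$. Let $I'$ be the ideal of $\Gamma'$, and let $f=\sum\lambda_n\otimes f_n\in I'$ with $f_n\in A$.

The conjugate of the tautological point of $\Gamma'$ lies in $\Gamma'$. Hence $\sum\lambda_n\otimes f_n$ vanishes in $L\hat\otimes_k(A_L/I')$, and so every $f_n$ lies in $I'$. Ideals of affinoid algebras are closed, so $I'$ is generated by $I'\cap A$. ∎

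*Proof of Theorem 1.* The graph of an equivariant morphism $X_L\to Y_L$ descends, by Lemma 3.4, to a unique closed subspace $\Gamma\subset X\times Y$. The projection $\Gamma\to X$ is an isomorphism by 1.4.5. ∎

## 4. Stable affinoid neighbourhoods

**4.1. Theorem.** *Let $X'$ be a good separated $L$-analytic space with a descent datum, and let $\Phi$ be an orbit. There are a saturated open neighbourhood $\Omega_1$ of $\Phi$ and an equivariant monomorphism $h:\Omega_1\to\mathbf A^n_L$ with the following property. If $q\in\mathbf A^n_k$ is the point below $h(\Phi)$, then $h^{-1}(V_L)$ is affinoid for every sufficiently small affinoid neighbourhood $V$ of $q$.*

The domain $h^{-1}(V_L)$ is a fibre product of equivariant morphisms, so it carries an induced datum. The proof occupies the rest of this section.

### 4.1. Spreading out over a neighbourhood

In this subsection assume $|L^\times|=\mathbf R_{>0}$, so that all spaces are strict.

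Let $z$ be a point of a good space and $\mathcal M(A)$ an affinoid neighbourhood of $z$. Let $\mathcal B_z$ be the integral closure in $\widetilde{\mathcal H(z)}$ of the image of the reduction $\tilde A$. By [Ber1, 2.5.2] (see also [Tem1]), this ring does not depend on $A$. Moreover, a morphism sending $z$ to $x$ has no boundary at $z$ if and only if $\mathcal B_z$ is integral over $\mathcal B_x$.

Applying this to the domain $\{|f|\le1\}$ shows that $\mathcal B_z$ is the set of residues of functions bounded by $1$ near $z$. After scalar extension to $F$, the ring attached to a point above $z$ is the integral closure of $\tilde F\cdot\mathcal B_z$.

A *frame* on a good space $X$ is a family of tuples $\beta(z)\in\widetilde{\mathcal H(z)}^{\,M}$, for $z\in X$, which is locally the residue of a morphism without boundary to the unit polydisc $\mathbf D^M$. A *lift* of $\beta$ on a space over $X$ is a morphism to $\mathbf D^M$ whose residue is everywhere $\beta$. A tuple of functions with residue $\beta$ at one point is a lift near that point. If $Y$ is good, a lift on an open subset of $X\times Y$ defines a morphism without boundary to $Y\times\mathbf D^M$.

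Let $F/L$ be an extension, and let $\Lambda\subset F$ generate a dense subfield over $L$. Each finite tuple from $\Lambda$ defines a point of an affine space over $L$. The affinoid neighbourhoods $Y_\alpha$ of these points form an approximating system for $Y_\infty=\mathcal M(F)$.

**4.2. Proposition.** *Let $X$ be a good separated $L$-analytic space with a frame $\beta$. Let $W\subset X_F$ be an affinoid domain on which $\beta$ has a lift $f$. Then every compact subset $C$ of the interior of $W$ has its image in the interior of an affinoid domain of some $X\times Y_\alpha$.*

*Proof.* The criterion above shows that $f$ has no boundary at a point exactly when that point is interior to $W$. By 1.4.3 there is a closed immersion
$$(f,t):W\to\mathbf D^M\times\mathbf D(s)$$
such that $t$ maps $C$ into the open polydisc. For a box $Q$ in the open polydisc, $W_Q=t^{-1}(Q)$ lies in the interior of $W$.

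Call $Q$ *covered* if some $X\times Y_\alpha$ contains an affinoid domain $N$ such that $N_\infty\subset W$ and the interior of $N$ contains the image of $W_Q$. It suffices to show that a box $Q$ with $C\subset W_Q$ is covered.

Let $w\in W_Q$, and let $U$ be an affinoid neighbourhood of its image in $X$. By (b), Laurent inequalities that are strict at $w$, in functions from the spaces $U\times Y_\alpha$, define a basis of neighbourhoods of $w$. So there is a domain $N$ with $N_\infty\subset W$ whose interior contains the image of $w$.

The topology of the compact space $W$ is defined by absolute values of functions. After adding finitely many coordinates of large radius to $t$, and enlarging $Q$ accordingly, every cell of a fine enough grid in $Q$ is therefore covered. It remains to show that a box is covered when its two halves are.

Let $N_1,N_2$ cover the halves of a box $Q$ cut at $|T_1|=r$. Choose a box $Q^+$ in the open polydisc containing $Q$ in its interior. Take it so close to $Q$ that $W_{Q_m^+}$ still maps into the interior of $N_m$.

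Approximate $(f,t)$ on $N_{m,\infty}$ by tuples $(f^{(m)},t^{(m)})$ on $N_m$. Make the difference small, and close enough to zero for the remark after Lemma 2.2 to apply on $W_{Q_m^+}$. Put
$$Z_m=(t^{(m)})^{-1}(Q_m^+)\subset N_m,$$
so that $Z_{m,\infty}=W_{Q_m^+}$. By (a), the following hold eventually:

- $f^{(m)}$ is a lift of $\beta$;
- $Z_m$ lies in the interior of $N_m$;
- the part of $Z_m$ where $|t_1^{(m)}|=r$ lies in $N_1\cap N_2$;
- $t^{(1)}-t^{(2)}$ is small on $N_1\cap N_2$.

The first two show that $Z_m\to Y\times\mathbf D^M\times Q_m^+$ has no boundary, so it is finite. The last two show that the part of $Z_m$ where $|t_1^{(m)}|=r$ is $Z_1\cap Z_2$. By Lemma 2.2, $Z=Z_1\cup Z_2$ is eventually affinoid. Also $Z_\infty=W_{Q^+}\subset W$.

A point of $W_Q$ with $|t_1|\ne r$ maps to the interior of $Z_1$ or of $Z_2$. A point with $|t_1|=r$ maps to the interior of $N_1\cap N_2$, where $Z$ is given by the condition $t^{(1)}\in Q^+$. So it maps to the interior of $Z$. Hence $Q$ is covered. ∎

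### 4.2. The generic conjugate

In this subsection and the next, assume that $k$ is algebraically closed. Assume also that $L$ is algebraically closed and spherically complete, with value group $\mathbf R_{>0}$.

For an extension $E/k$, let $E^\sharp$ be the completed fraction field of $E\hat\otimes_kL$. Let $l:L\to E^\sharp$ be the embedding of the second factor. Put $F=L^\sharp$, with its two embeddings $i$ and $j$ of $L$, and regard $F$ as an extension of $L$ through $i$.

If $E$ extends $L$, then $E^\sharp$ is the completed fraction field of $E\hat\otimes_LF$. Finite-dimensional $L$-subspaces of $F$ have orthonormal bases, so
$$\widetilde{E^\sharp}=\operatorname{Frac}(\tilde E\otimes_{\tilde L}\tilde F).\tag{4.1}$$

Write $\sigma=\sigma_F:X'\to X'_i$. Let $\theta(z)\in X'$ be the projection of $\varphi_{ji}(\sigma z)$. The map $\theta$ is continuous. If $\zeta\in X'(E,e)$ has centre $z$, then $\theta(z)$ is the centre of $\varphi_{le}\zeta\in X'(E^\sharp,l)$. By the cocycle condition, $\theta$ is constant on $\Phi$. Call its value $x\in\Phi$.

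**4.3. Lemma.** *There are a saturated open neighbourhood $\Omega$ of $\Phi$ with a frame $\beta$, and an affinoid neighbourhood $U\subset\Omega$ of $x$, such that $\beta$ has a lift on $W=\varphi_{ij}(U_j)$.*

*Proof.* Choose an open neighbourhood $O$ of $x$ and a morphism $f=(f_a):O\to\mathbf D^d$ without boundary. For $z\in\theta^{-1}(O)$, the tuple $g=f\circ\varphi_{ji}$ defines a morphism without boundary near $\sigma z$.

Since $\tilde L$ is algebraically closed, $\tilde F$ is a filtered colimit of smooth $\tilde L$-algebras. Integral closure commutes with smooth base change, so (4.1) gives
$$\mathcal B_{\sigma z}=\mathcal B_z\otimes_{\tilde L}\tilde F.$$
Fix a basis $(c_m)$ of $\tilde F$ over $\tilde L$, and write
$$\tilde g_a(\sigma z)=\sum_m\beta_{am}(z)\,c_m,\qquad\beta_{am}(z)\in\mathcal B_z.$$
The ring $\mathcal B_z\otimes\tilde F$ is integral over $\tilde F[\tilde g(\sigma z)]$. Hence $\mathcal B_z$ is integral over $\tilde L[\beta(z)]$.

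Lift the non-zero $\beta_{am}(z)$ to functions $h_{am}$ bounded by $1$ near $z$, and lift the $c_m$ to $\hat c_m\in F^\circ$. The inequalities $|g_a-\sum_m h_{am}\hat c_m|<1$ hold at $\sigma z$. By continuity they hold at $\sigma z'$ for all $z'$ near $z$. So $\beta$ is locally the residue of $h$.

Let $\Omega$ be a saturated open neighbourhood of $\Phi$ that is relatively compact in $\theta^{-1}(O)$. Only finitely many $\beta_{am}$ are non-zero on $\Omega$, and they form a frame.

Now let $F'/F$ be an extension, let $\zeta\in\Omega(F',j)$, and put $\zeta'=\varphi_{ij}\zeta$. Computing the residue of $f_a$ at $\varphi_{lj}\zeta=\varphi_{li}\zeta'$ in two ways gives
$$\sum_m\beta_{am}(\zeta')\,i^\sharp(c_m)=\sum_m\beta_{am}(\zeta)\,j^\sharp(c_m).$$
Here $i^\sharp,j^\sharp:L^\sharp\to F^\sharp$ are induced by $i$ and $j$.

By (4.1), the fields $\widetilde{F'}$ and $\widetilde{F^\sharp}$ are linearly disjoint over $\tilde F$, and the $i^\sharp(c_m)$ are linearly independent over $\tilde F$. Apply $\tilde F$-linear forms dual to the $i^\sharp(c_m)$. We obtain
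$$\beta(\zeta')=\tilde H\,\beta(\zeta)$$
for a matrix $\tilde H$ over $\tilde F$ that does not depend on $F'$ or $\zeta$.

Choose $U$ on which $\beta$ has a lift $f^0$, and lift $\tilde H$ to a matrix $H$ over $F^\circ$. Then $H\cdot(f^0\circ\varphi_{ji})$ is a lift on $W$. ∎

### 4.3. Specialization

**4.4. Lemma.** *Under the assumptions of §4.2, there is an extension $L_1/L$ such that the preimage $\Phi_{L_1}$ has an affinoid neighbourhood in $X'_{L_1}$.*

*Proof.* Let $C$ be a compact neighbourhood of $x$ in the interior of $U$, and put $E=\mathcal H(x)$. Let $\xi:\mathcal M(L\hat\otimes_kE)\to X'$ be given by the conjugate of the tautological point. Its image is $\Phi$, and it sends the tensor norm $\eta$ to $x$.

Every point of the source is bounded above by $\eta$, and $\eta$ is multiplicative. Taking the product of the functions that define a basic neighbourhood of $\eta$, we find an element and a constant
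$$g=\sum_{m=1}^N\lambda_m\otimes e_m,\qquad 0<c<\|g\|,$$
such that $\xi$ maps $\{|g|\ge c\}$ into $C$.

Apply Proposition 4.2 to $\Omega$, to $W$, to $\Lambda=j(L)$ and to the compact set $\varphi_{ij}(C_j)$. We may add terms with $e_m=0$ to $g$, so that the parameters are the $j(\lambda_m)$. Let $y\in\mathbf A^N_k$ be the point defined by $(\lambda_m)$. We obtain an affinoid neighbourhood $Y$ of $\sigma_L(y)$, and an affinoid domain $Z\subset X'\times Y$ whose interior contains the image of $\varphi_{ij}(C_j)$.

Put $G=\sum T_m\otimes e_m$. The conjugate of the tautological point induces a map
$$\Xi:\mathcal M(\mathcal O(Y)\hat\otimes_kE)\to X'\times Y.$$
Let $D$ be the compact subset $\{|G|\ge c\}$ of its source.

We claim that $\Xi$ maps the points of $D$ above $\sigma_L(y)$ into the interior of $Z$. By amalgamation, such a point is given by an extension $F'/F$ and an embedding $e:E\to F'$, with $T_m=j(\lambda_m)$. The pair $(j,e)$ defines a point of $\mathcal M(L\hat\otimes_kE)$ at which $|g|\ge c$. So the transport of the tautological point to $X'(F',j)$ has its centre in $C$. Its transport to $X'(F',i)$ therefore lies in $\varphi_{ij}(C_j)$. This proves the claim.

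By compactness, the claim remains true above an open neighbourhood $Y^\circ\subset Y$ of $\sigma_L(y)$.

Let $E_0\subset E$ be the complete subfield generated over $k$ by the $e_m$. The conditions
$$\sigma_L(b)\in Y^\circ,\qquad |G(\sigma_{E_0}(b))|>c$$
hold for all $b$ in a neighbourhood of $y$ in $\mathbf A^N_k$. We can choose such a $b$ with only one preimage in $\mathbf A^N_{E_0}$, as follows.

- If $k$ is not trivially valued, take $b\in k^N$.
- If $k$ is trivially valued, then $|E_0^\times|$ is countable. Take $r\notin\sqrt{|E_0^\times|}$, and let $k_1$ be the completed algebraic closure of $k_r$. The image of $k_1^N$ is dense in $\mathbf A^N_k$. Since $k_r\hat\otimes_kE_0$ is a field, $\operatorname{Aut}(k_1/k_r)$ acts transitively on $\mathcal M(k_1\hat\otimes_kE_0)$. It fixes the tensor norm, so this spectrum is one point. Take $b$ in the image of $k_1^N$.

Every point of the source of $\Xi$ above $\sigma_L(b)$ then lies in $D$. With $L_1=\mathcal H(\sigma_L(b))$, the image of this fibre is $\Phi_{L_1}$. So the fibre of $Z$ over $\sigma_L(b)$ is an affinoid neighbourhood of $\Phi_{L_1}$. ∎

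### 4.4. The case of a general ground field

**4.5. Lemma.** *For arbitrary $k$ and $L$, there is an extension $L_1/L$ such that $\Phi_{L_1}$ is a finite disjoint union of compact sets, each having an affinoid neighbourhood.*

*Proof.* Enlarge $L$ so that it is as in §4.2 and contains $K$. The datum restricts to a datum relative to $L/K$, whose orbits we call $K$-orbits.

Identify $\mathcal M(K\hat\otimes_kK)$ with the profinite group $\mathcal G=\operatorname{Aut}(K/k)$. Write $z\sim_\gamma z'$ if $z$ and $z'$ are the centres of points $\varphi_{ij}\zeta$ and $\zeta$ with $j|_K=i\circ\gamma$. By amalgamation, $z\sim_\gamma z'\sim_\delta z''$ implies $z\sim_{\gamma\delta}z''$.

Fix $x\in\Phi$. Consider the surjection $\xi:\mathcal M(L\hat\otimes_k\mathcal H(x))\to\Phi$, and the natural map $\pi$ from its source to $\mathcal G$. The set
$$\mathcal G_0=\{\gamma:x\sim_\gamma x\}=\pi(\xi^{-1}(x))$$
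is a closed subgroup, and each $\pi(\xi^{-1}(z))$ is a coset of it. This gives a continuous map $\Phi\to\mathcal G/\mathcal G_0$, each fibre of which lies in a $K$-orbit.

By Lemma 4.4, each fibre has an affinoid neighbourhood after some scalar extension. The projections $X'_{L_1}\to X'$ are topologically proper. So the same holds for the preimage of an open and closed neighbourhood of the corresponding point of $\mathcal G/\mathcal G_0$. Take a finite partition by such sets, and amalgamate the fields. ∎

### 4.5. End of the proof of Theorem 4.1

Let $N_a$ be the affinoid neighbourhoods given by Lemma 4.5. Choose disjoint open neighbourhoods $O_a\subset N_a$ of the pieces of $\Phi_{L_1}$. Coordinates on the $N_a$, extended by zero, together with the idempotents of $O=\coprod O_a$, define a monomorphism $t$ from $O$ to an affine space.

Choose neighbourhoods
$$C\supset\Omega\supset C_1\supset\Omega_1$$
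of $\Phi$ in $X'$, with $C,C_1$ compact domains, $\Omega,\Omega_1$ saturated open sets, and $C_{L_1}\subset O$. Let $\mathcal F$ be the set of functions on $C_1$ that are invariant on $\Omega_1$. By 1.4.2 and Lemma 3.3, the coordinates of $t$ on $(C_1)_{L_1}$ lie in the closed $L_1$-span of $\mathcal F$.

On $C_1\times C_1$, let $\mathcal I$ be the ideal of the diagonal. Let $\mathcal J\subset\mathcal I$ be generated by the $f\otimes1-1\otimes f$ for $f\in\mathcal F$. By noetherianity, finitely many functions $h_1,\dots,h_n\in\mathcal F$ suffice.

Ideals of affinoid algebras are closed, so $\mathcal J_{L_1}$ contains the coordinates of $t\otimes1-1\otimes t$. These generate $\mathcal I_{L_1}$ because $t$ is a monomorphism. Hence $\mathcal J=\mathcal I$. So $h:C_1\to\mathbf A^n_L$ is a monomorphism, and it is equivariant on $\Omega_1$.

In particular $h$ is injective. The orbit $h(\Phi)$ is the whole fibre over a point $q\in\mathbf A^n_k$. The compact set $h(C_1\setminus\Omega_1)$ misses this fibre. So, for $V$ small, $U'=h^{-1}(V_L)$ is a compact domain contained in $\Omega_1$.

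The graph of $h$ embeds $U'_{L_1}\cap O_a$ as a closed subspace of an open subset of $N_a\times V_{L_1}$. Its image is compact, so it is a closed subspace of $N_a\times V_{L_1}$. Thus $U'_{L_1}$ is affinoid, and $U'$ is affinoid by Theorem 4. ∎

## 5. Effectivity

**5.1. Lemma.** *A descent datum is effective if every orbit has a neighbourhood which is an analytic domain carrying an induced effective datum.*

*Proof.* Such a neighbourhood $U_L$ contains a saturated open neighbourhood of the orbit. Saturated open subsets of $U_L$ are the preimages of open subsets of $U$, because $U_L\to U$ is a closed surjection.

So $X'$ is covered by saturated open sets $(X_a)_L$, whose intersections come from open subsets of the $X_a$. By Theorem 1 the gluing data descend. They define a space $X$ [Ber2, Prop. 1.3.3] with $X_L\simeq X'$, which is separated by 1.4.5. The isomorphism is equivariant, since this can be checked on a covering. ∎

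### 5.1. Morphisms without boundary

*Proof of Theorem 2.* By Theorem 1 and 1.4.5, only effectivity remains to be proved. Let $p:X'\to S_L$ be equivariant, separated and without boundary.

Suppose first that $S$ is affinoid, so that $X'$ is good. Take $h$ and $U'=h^{-1}(V_L)$ as in Theorem 4.1. The morphism
$$(p,h):U'\to(S\times V)_L$$
is a base change of $\Omega_1\to(S\times\mathbf A^n)_L$. It is therefore a monomorphism without boundary between affinoid spaces. So it is finite, and hence a closed immersion.

It is also equivariant, so its image descends by Lemma 3.4. Lemma 5.1 shows that the datum on $X'$ is effective.

For general $S$, we obtain a space over each affinoid domain of $S$. By Theorem 1 these are compatible with restriction. Using [Ber2, Prop. 1.3.3], glue them first over finite unions of affinoid domains, and then over the interiors of these unions. ∎

Separatedness cannot simply be dropped. For a quadratic Galois extension $L/k$, let the Galois group exchange the two origins of the line with doubled origin over $L$. The orbit formed by the origins has no Hausdorff neighbourhood, so the datum is not effective.

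### 5.2. The obstruction

**5.2. Lemma.** *Let $\lambda\in L$. Suppose that the distance $s$ from $\lambda$ to $K$, computed in the completed algebraic closure of $L$, is not attained. Let $y\in\mathbf A^1_k$ be the corresponding point of type 4. If $\tau=\lambda\otimes1-1\otimes\lambda$ satisfies $\|\tau^m\|=O(s^m)$ in $L\hat\otimes_kL$, then*
$$\mathcal H(y)\hat\otimes_kL\simeq L\{s^{-1}(T-\lambda)\}.$$

*Proof.* We have $s>0$ because $K$ is complete. A non-zero $P\in k[T]$ has no root in the disc of centre $\lambda$ and radius $s$. So it has constant absolute value $|P(y)|$ there. This gives a bounded homomorphism from left to right.

The left side embeds isometrically in $L\hat\otimes_kL$, with $T-\lambda$ mapping to $\tau$. The hypothesis therefore gives a bounded homomorphism in the other direction. Both maps fix $T$ and $L$, so they are mutually inverse. ∎

*Proof of Theorem 3.* Conditions 1 and 2 are equivalent by Theorem 4.1 and Lemma 5.1.

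By Lemma 3.3, descent data on affinoid spaces correspond to Banach $k$-algebras $A$ with $A_L$ affinoid, the algebra $A$ being that of invariant functions. By Theorem 4, such a datum is effective exactly when $A$ is affinoid. So 2 and 3 are equivalent.

If $y$ is of type 4, then $\mathcal H(y)$ is not $k$-affinoid. Otherwise it would have dimension zero, since its residue extension is algebraic and its value group is torsion over $|k^\times|$. It would then be finite over $k$, which is false. So 3 implies 4.

It remains to prove that 4 implies 3. Let $A_L$ be affinoid. By 1.4.5 we may replace $L$ by the completed algebraic closure of some $L_r$ without changing condition 4. So assume that $L$ is algebraically closed, non-trivially valued and contains $K$, and that $A_L$ is strictly affinoid.

Let $k_1$ be the separable closure of $k$, or $k_1=K$ if $k$ is trivially valued. In both cases $k_1$ is dense in $K$.

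Distances and orthogonality will refer to $\rho$, and the members of an orthogonal family have $\rho>0$. A family $(e_l)$ in $A_K$ that is orthogonal over $K$ remains orthogonal over $L$. To see this, expand $\sum\lambda_le_l$ along a $t$-orthogonal family of $L$ over $K$, evaluate at the points $\sigma_L(z)$ for $z\in\mathcal M(A_K)$, and let $t\to1$.

*First case.* Suppose that for every $v\in A\otimes_kk_1$ and every finite orthogonal family $(e_l)$ in $A\otimes_kk_1$, the distance from $v$ to $\sum Ke_l$ is attained.

After a small perturbation, $A_L$ has affinoid generators of radius $1$ lying in $V\otimes_kL$, with $V\subset A$ finite-dimensional. Apply the Gram–Schmidt process to a basis of $V$. At each step, a positive distance is attained at a $k_1$-linear combination, by density, and this extends the orthogonal family. A zero distance produces an element $\nu\in A_K$ with $\rho(\nu)=0$.

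So each generator can be written as
$$\sum\lambda_le_l+\sum\mu_a\nu_a,\qquad |\lambda_l|\,\rho(e_l)\le1,\quad\rho(\nu_a)=0.$$
Choose $\varepsilon>0$ such that $\varepsilon|\mu_a|\le1$ for all the coefficients that occur. The homomorphism
$$K\{\rho(e_l)^{-1}T_l,\ \varepsilon^{-1}U_a\}\to A_K,\qquad T_l\mapsto e_l,\quad U_a\mapsto\nu_a,$$
is bounded, since $A_K$ embeds isometrically in the affinoid algebra $A_L$.

Over $L$, the admissible epimorphism defined by the generators factors through it. So it is an admissible epimorphism by 1.4.2. Hence $A_K$ is affinoid, and so is $A$ by 1.4.5.

*Second case.* Suppose that the distance $d$ from some $v$ to some $\sum_{l=1}^nKe_l$ is not attained. Then $d>0$. We shall contradict condition 4.

Choose $\epsilon_l\in L$ with $|\epsilon_l|=\rho(e_l)$. The reductions of the $e_l/\epsilon_l$ are linearly independent in $\widetilde{A_L}$, which is a reduced algebra of finite type over the algebraically closed field $\tilde L$. Lifting suitable closed points, we find $L$-points $x_1,\dots,x_n$ such that
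$$\big(e_l(x_a)/\epsilon_l\big)_{a,l}\in\mathrm{GL}_n(L^\circ).$$
Define $\lambda_l\in L$ by $v(x_a)=\sum_l\lambda_le_l(x_a)$ for all $a$. For $w=\sum b_le_l$ with $b_l\in K$, we then have
$$|\lambda_l-b_l|\,\rho(e_l)\le\rho(v-w).\tag{5.1}$$
Consequently $u=v-\sum\lambda_le_l$ satisfies $\rho(u)\le d$. Moreover $\lambda_l$ is at distance at most $s_l=d/\rho(e_l)$ from $K$.

If every $\lambda_l$ were within $s_l$ of some $b_l\in K$, the distance $d$ would be attained. So for one index, say $l=1$, the distance from $\lambda_1$ to $K$ is $s_1$ and is not attained. By (5.1), the discs
$$\{|T-b_1|\le\rho(v-w)/\rho(e_1)\}$$
define a point $y_K\in\mathbf A^1_K$ of type 4, and $\lambda_1$ lies above it. In particular $k$ is not trivially valued.

Choose a finite Galois extension $k'/k$ such that $v$ and the $e_l$ lie in $A_{k'}$. Put $\tau_l=\lambda_l\otimes1-1\otimes\lambda_l\in L\hat\otimes_{k'}L$. The bounded homomorphism
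$$x_a\otimes\mathrm{id}:A_{k'}\hat\otimes_{k'}L\to L\hat\otimes_{k'}L$$
sends $u$ to $\sum_l(e_l(x_a)\otimes1)\,\tau_l$.

Since $A_L$ is affinoid, $\|u^m\|=O(d^m)$. The same bound holds for the images of $u$, and for their linear combinations with coefficients in $L^\circ\otimes1$. Inverting the matrix above gives $\|\tau_1^m\|=O(s_1^m)$. By Lemma 5.2, $\mathcal H(y')\hat\otimes_{k'}L$ is affinoid, where $y'\in\mathbf A^1_{k'}$ is the image of $y_K$.

For $\gamma\in\operatorname{Aut}(K/k)$, the same argument applies to $\gamma v$ and the $\gamma e_l$. The description by discs shows that it produces the point $\gamma y_K$.

Let $y$ be the image of $y_K$ in $\mathbf A^1_k$. We conclude that
$$\mathcal H(y)\hat\otimes_kL=\prod_{y''\mapsto y}\mathcal H(y'')\hat\otimes_{k'}L$$
is affinoid, the product being over the points $y''\in\mathbf A^1_{k'}$ above $y$. This contradicts condition 4. ∎

## 6. Applications

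Call $L/k$ *effective* if it satisfies the conditions of Theorem 3. Let $L'$ be the completed algebraic closure of $L$.

**6.1. Corollary.** *If no element of $L'$ lies above a point of type 4 of $\mathbf A^1_k$, then $L/k$ is effective. The converse holds when $k$ is algebraically closed.*

*Proof.* Let $y$ be of type 4, with no $L'$-point above it. Then every point of $\mathbf A^1_{L'}$ above $y$ is of type 4. If $\mathcal H(y)\hat\otimes_kL'$ were affinoid, it would have dimension zero and so be finite over $L'$. This is false.

Conversely, let $k=K$ and let $\lambda\in L'$ lie above a point $y$ of type 4. In the notation of Lemma 5.2,
$$\|\tau\|\le\inf_{b\in k}|\lambda-b|=s.$$
So $\mathcal H(y)\hat\otimes_kL'$ is affinoid, and so is $\mathcal H(y)\hat\otimes_kL$ by 1.4.5. ∎

Thus $K/k$ is always effective, and so is every extension of a trivially valued field. A spherical completion of $\mathbf C_p$ is not effective over $\mathbf C_p$.

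**6.2. Corollary.** *Let $k$ have a non-trivial discrete valuation. Every extension of $k$ is effective if and only if $k$ has residue characteristic zero. In residue characteristic $p$, there is a point $y$ of type 4 such that*
$$\mathcal H(y)\hat\otimes_k\mathcal H(y)\simeq\mathcal H(y)\{U\}.$$

*Proof.* Suppose that the residue characteristic is zero, and that $\mathcal H(y)\hat\otimes_kL$ is affinoid with $y$ of type 4. An affinoid space has finitely many connected components, so the profinite set of points of $\mathbf A^1_K$ above $y$ is finite.

One of these points is therefore fixed by $\operatorname{Aut}(K/k')$ for a finite extension $k'/k$. Each of its defining discs contains the average of the conjugates of an algebraic centre, hence a point of $k'$. Since $k'$ is spherically complete, the discs have a common point. This is a contradiction.

Suppose now that the residue characteristic is $p$, and let $\pi$ be a uniformizer. We use a sequence of key polynomials in the sense of MacLane. Put
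$$\phi_{-1}=\pi^{-1},\qquad\phi_0=T,\qquad\phi_{n+1}=\phi_n^p-\phi_{n-1},\qquad R_n=|\pi|^{-1/p^{n+1}}.$$
For $n\ge0$, the polynomial $\phi_n$ is monic of degree $p^n$.

At a root of $\phi_{n+1}$ we have $|\phi_m|=R_m$ for all $m\le n$. Indeed, if $m$ were the first index where this failed, then $|\phi_{m+1}|>\max(1,|\phi_m|)$. The later absolute values would increase strictly, so $\phi_{n+1}$ could not vanish.

By compactness, there is $y\in\mathbf A^1_k$ with $|\phi_n(y)|=R_n$ for every $n$. Put $L=\mathcal H(y)$ and $\lambda=T(y)$, and define
$$\psi_n(U)=\phi_n(\lambda+U)-\phi_n(\lambda).$$
Since $|p|R_0^{p-1}<1$, the recursion shows that $\psi_n$ is monic of degree $p^n$ with coefficients in $L^\circ$.

The roots of the $\phi_n$ show that the distance from $\lambda$ to $K$ is at most $\inf_nR_n^{1/p^n}=1$. If $b\in k^a$ satisfied $|b-\lambda|\le1$, we would have $|\phi_n(b)|=R_n$ for all $n$. This is impossible in the discretely valued field $k(b)$. So the distance is $1$ and is not attained.

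Finally, regard $L\hat\otimes_kL$ as an $L$-algebra through the second factor. Then
$$\psi_n(\tau)=\phi_n(\lambda)\otimes1-1\otimes\phi_n(\lambda)$$
has norm at most $R_n$. The finite products $\prod_n\psi_n^{e_n}$ with $0\le e_n<p$ are monic, with one in each degree. They therefore form an $L^\circ$-basis of $L^\circ[U]$. Hence
$$\|\tau^m\|\le\prod_{n\ge0}R_n^{p-1}=|\pi|^{-1}\qquad\text{for all }m,$$
and Lemma 5.2 applies with $s=1$. ∎
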